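\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{recollection}[subsection]{Recollection}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}
\numberwithin{equation}{subsection}

\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
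\newcommand{\bA}{\mathbb A}\newcommand{\bG}{\mathbb G}\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal H}
\newcommand{\pD}{{}^{\mathfrak p}D}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Sw}{Sw}\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Tr}{Tr}

\title{Bounding the ramification of proper direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Teyssier showed that, once a stratification is fixed, finite push-forward preserves the boundedness of logarithmic conductors by coherent sheaves. We remove the stratification and determine, locally on the target, for which bounds their theorem extends to proper morphisms. For every proper morphism to a projective scheme, we bound the direct image by coherent sheaves whose degree grows optimally in the rank and in the conductor.
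\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study what becomes of a coherent bound for wild ramification under a proper direct image.
\medskip

Let $X$ be a scheme of finite type over a perfect field $k$ of characteristic $p>0$, and let $\bQ[\Coh(X)]$ be the space of formal rational combinations of coherent sheaves on $X$. Given a morphism $\gamma:C\to X$ from a smooth curve, an element $\cE$ of this space determines a divisor $T(\gamma^*\cE)$ on $C$, which records the lengths of the torsion of $\gamma^*\cE$. Following Hu and Teyssier \cite{HT1}, a complex $\cK$ of \'etale sheaves has \emph{log conductors bounded by $\cE$} if, for every $\gamma$, this divisor dominates the highest ramification slopes of the sheaves $\gamma^*\cH^i\cK$. Such complexes form a category $D^b_{ctf}(X,\cE,\Lambda)$. Those which are constructible for a stratification $\Sigma$ form the subcategory $D^b_{\Sigma,tf}(X,\cE,\Lambda)$.

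The main theorem of \cite{HT1} attaches to a \emph{finite} morphism $f:Y\to X$, a stratification $\Sigma$ of $Y$ and $\cE\in\bQ[\Coh(Y)]$ an element $\cE'$ such that $f_*$ sends $D^b_{\Sigma,tf}(Y,\cE,\Lambda)$ to $D^b_{ctf}(X,\cE',\Lambda)$. Nothing is lost by taking $\cE$ \emph{effective}, that is with non-negative coefficients. One may ask whether $\Sigma$ is needed, and whether $f$ can be any proper morphism. The answers involve the following condition.

\begin{definition}\label{vertical}
Let $f:Y\to X$ be proper. A coherent sheaf $\cE$ on $Y$ is \emph{vertical} if its rank function $y\mapsto\dim\cE\otimes k(y)$ is locally constant on all but finitely many closed fibres of $f$. An effective element of $\bQ[\Coh(Y)]$ is vertical if the sheaves occurring in it are.
\end{definition}

Pull-backs from $X$ are vertical. If $f$ is finite, every coherent sheaf is vertical.

\begin{thm}[Theorem \ref{vertical_thm} and Proposition \ref{necessity}]\label{thm_1}
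Let $f:Y\to X$ be a proper morphism of schemes of finite type over $k$ and let $\cE\in\bQ[\Coh(Y)]$ be effective.
\begin{enumerate}
\item If $\cE$ is vertical, then for every stratification $\Sigma$ of $Y$ there is $\cE'\in\bQ[\Coh(X)]$ such that, for every $\Lambda$ and every rational $c\geq1$,
$$
Rf_*\,D^b_{\Sigma,tf}(Y,c\cE,\Lambda)\subset D^b_{ctf}(X,c\cE',\Lambda)\ .
$$
\item If all but finitely many closed fibres of $f$ are finite, $\cE'$ can be chosen independently of $\Sigma$. Otherwise it cannot, even for $c=1$.
\item If $X$ is affine and $\cE$ is not vertical, there is a stratification $\Sigma$ for which no $\cE'$ exists, even for $c=1$.
\end{enumerate}
\end{thm}

Thus verticality is exactly the condition under which the theorem of Hu and Teyssier holds over every open subset of $X$. In the counterexamples, the wild locus of $Rf_*\cK$ moves with $\cK$. A statement covering all $\cE$ must therefore let $\cE'$ move, and control only its size. For a closed subscheme $X\subset\bP^N_k$, put
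$$
\deg\cE':=\sup_\gamma\frac{\deg T(\gamma^*\cE')}{\deg\gamma^*\cO(1)}\ ,
$$
where $\gamma$ runs over the non-constant morphisms from smooth connected projective curves to $X$. For hypersurfaces $H_i$ and $a_i\geq0$, the degree of $\sum a_i\cO_{X\cap H_i}$ is at most $\sum a_i\deg H_i$.

\begin{thm}[Theorem \ref{general_thm} and Example \ref{sharp}]\label{thm_2}
Let $X\subset\bP^N_k$ be a closed subscheme and let $f:Y\to X$ be proper, with $\dim Y=n$. Let $\Sigma$ be a stratification of $Y$ and let $\cE\in\bQ[\Coh(Y)]$ be effective. There is a constant $\kappa$ such that for every $\Lambda$, every rational $c\geq1$ and every $\cK\in D^b_{\Sigma,tf}(Y,c\cE,\Lambda)$, we have $Rf_*\cK\in D^b_{ctf}(X,\cE',\Lambda)$ for some effective $\cE'$ with
$$
\deg\cE'\leq\kappa\cdot c^{\,n}\cdot\rk\cK\ .
$$
For every $n\geq2$, this order of growth in $c$ and $\rk\cK$ is attained by a projection $(\bP^1)^n\to\bP^1$.
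\end{thm}

We deduce Theorem \ref{thm_2} from the Betti estimates of \cite{HT2} and from the next result. It is an effective form of the existence of coherent bounds \cite[Proposition 5.9]{HT1}. Let $b(\cK)$ be the sum over $0\leq i\leq N$ of the total Betti numbers of $\cK$ on a general linear subspace of $\bP^N$ of codimension $i$. Up to a factor at most $N+1$, this is Sawin's complexity \cite{Saw2}.

\begin{thm}[Theorem \ref{betti_thm}]\label{thm_3}
Let $k$ be algebraically closed and let $\Lambda$ be a finite field. Let $X\subset\bP^N_k$ be a closed subscheme of dimension $d$ and let $\cK\in D^b_c(X,\Lambda)$. There are hypersurfaces $H_1,\dots,H_d$ and $a_1,\dots,a_d\in\bQ_{\geq0}$, with $a_i\deg H_i\leq7\,b(\cK)$, such that $\sum a_i\cO_{X\cap H_i}$ bounds the sum of the Swan conductors of the $\cH^j\cK$ along every curve.
\end{thm}

For curves meeting the lisse locus of $\cK$ on a smooth variety, semi-continuity \cite{Hu} controls the conductors by a divisor. The difficulty in Theorem \ref{thm_3} comes from curves inside the singular strata, whose own Betti numbers need not be linear in $b(\cK)$. Earlier work on higher direct images bounds their complexity \cite{Saw2}, and the Betti numbers of their cohomology sheaves by some function of the rank and the conductor \cite{HT2}.
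\medskip

The proof of Theorem \ref{thm_1} combines Hu's solution of Leal's conjecture in the geometric case \cite{Hu} with de Jong's pluri-nodal fibrations \cite{dJ}. The latter were used by Orgogozo \cite{Org} to obtain uniformity for tame sheaves. For Theorem \ref{thm_3}, we use Artin vanishing on linear sections through a point, in the spirit of Sawin's bounds for stalks \cite{Saw1}, to reduce to sheaves of the form $j_*\cL$. We then construct the hypersurfaces from a Jensen formula for the radii of convergence of local sections. This formula is closely related to the variation of Swan conductors on rigid discs studied by Ramero \cite{Ram} and Bah \cite{Bah}, and to the weight functions of Baker and Nicaise \cite{BN}. We prove the version we need directly.

\begin{notation}
The following conventions hold throughout.
\begin{itemize}
\item $\Lambda$ is a finite local ring whose residue field $\Lambda_0$ has characteristic $\ell\neq p$.
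\item $\rk\cK:=\sum_j\max_{\overline y}\dim\cH^j(\cK\otimes^L_\Lambda\Lambda_0)_{\overline y}$, where $\overline y$ runs over the geometric points.
\item ``Bounded by $\cE$'' means ``with log conductors bounded by $\cE$''. Slopes are logarithmic slopes.
\item $h^*$ denotes the sum of the dimensions of all cohomology groups.
\end{itemize}
\end{notation}

\section{Arcs and coherent bounds}

\begin{rem}\label{reductions}
It suffices to prove Theorems \ref{thm_1} and \ref{thm_2} when $\Lambda$ is a field. Indeed $\cK$ is an iterated extension of copies of $\cK\otimes^L_\Lambda\Lambda_0$, which has the same stratification and the same bound by \cite[Lemma 5.4]{HT1}.

We may also take $k$ algebraically closed, as slopes and torsion lengths do not change over $\overline k$. A bound $\cE'$ on $X_{\overline k}$ comes from a finite Galois extension $k'/k$. If it bounds a complex defined over $k$, so do its conjugates. Its direct image to $X$, divided by $[k':k]$, is then a bound of no larger degree. Counterexamples over $\overline k$ descend by summing the conjugates of the sheaves and choosing a Galois stable refinement of $\Sigma$.

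\emph{From now on, $k$ is algebraically closed and $\Lambda$ is a finite field.}
\end{rem}

\begin{definition}
An \emph{arc} of $X$ is a morphism $\gamma:C\to X$ from a smooth connected curve, together with a closed point $x\in C$. It is \emph{generically in} $U\subset X$ if the generic point of $C$ maps to $U$. We write $\lc_\gamma\cF$ and $\Sw_\gamma\cF$ for the highest slope and the Swan conductor of $\gamma^*\cF$ at $x$. We write $T_\gamma(\cE)$ for the multiplicity of $T(\gamma^*\cE)$ at $x$, and $\ord_\gamma$ for the order of vanishing at $x$, possibly infinite.
\end{definition}

The numbers $\lc_\gamma\cF$ and $\Sw_\gamma\cF$ depend only on the generic stalk of $\gamma^*\cF$, and vanish if $\gamma$ is constant. The slope decomposition is exact \cite[Lemma 2.4]{HT1}. Hence $\Sw_\gamma$ is additive, and the sheaves bounded by $\cE$ are stable under subquotients and extensions. If a coherent sheaf $\cE$ has rank $\rho$ at the generic point of $\gamma$, then
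\begin{equation}\label{fitting}
T_\gamma(\cE)=\ord_\gamma\Fitt_\rho(\cE)\ ,
\end{equation}
where the Fitting ideal $\Fitt_\rho(\cE)$ defines the locus of rank $>\rho$.

\begin{lem}\label{vertical_pullback}
Let $f:Y\to X$ be proper and let $\cE$ be vertical. There are a finite set $B$ of closed points of $X$ and an effective $\cG\in\bQ[\Coh(X)]$ such that $T_\gamma(\cE)\leq T_\gamma(f^*\cG)$ for every arc $\gamma$ of $Y$ not contained in $f^{-1}(B)$.
\end{lem}

\begin{proof}
We may assume that $\cE$ is a coherent sheaf. Let $B$ be the set of exceptions in Definition \ref{vertical}. If $\gamma$ lies in the fibre of a closed point outside $B$, then $\gamma^*\cE$ has constant rank and $T_\gamma(\cE)=0$. By noetherian induction, it remains to show that every integral closed $W\subset Y$ with $\dim f(W)>0$ has a dense open subset such that the arcs generically in it admit a suitable $\cG$.

Let $\rho$ be the generic rank of $\cE|_W$ and let $Z\subsetneq W$ be the locus of larger rank. For a general closed point $x\in f(W)$, the set $Z_x$ is open in $W_x$ and has smaller dimension than each component of $W_x$. It is therefore empty. So $Z':=f(Z)$ is a strict closed subset of $f(W)$. For some $q$ we have $I_{Z'}^q\cO_W\subset\Fitt_\rho(\cE)\cO_W$. By \eqref{fitting}, $\cG=q\cO_{Z'}$ works for the arcs generically in $W-f^{-1}(Z')$.
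\end{proof}

\begin{lem}\label{gen_finite}
Let $h:X'\to X$ be proper, and finite over an open subset $X^\circ\subset X$. There are an integer $q$ and $\cE_0\in\Coh(X)$, independent of $\Lambda$, with the following property. If $\cG\in\bQ[\Coh(X)]$ is effective and $\cF$ is a constructible sheaf bounded by $h^*\cG$, then
$$
\lc_\gamma h_*\cF\leq T_\gamma(q\cG+\cE_0)
$$
for every arc $\gamma$ generically in $X^\circ$.
\end{lem}

\begin{proof}
Let $q$ bound the lengths of the fibres of $h$ over $X^\circ$. Let $C'$ be the normalization of the union of the components of $(X'\times_XC)_{\rm red}$ dominating $C$. The map $C'\to C$ is finite of degree at most $q$. By proper base change, $\gamma^*h_*\cF$ agrees generically with the direct image of $\cF|_{C'}$. The inequality for curves \cite[Lemma 6.1]{HT1} gives
$$
\lc_\gamma h_*\cF\leq\max\{\lc_\gamma h_*\Lambda,\ \lc_{\gamma'}\cF\}\ ,
$$
where $\gamma'$ runs over the arcs defined by the points of $C'$ above $x$. If $e$ is the ramification index at such a point, then
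$$
\lc_{\gamma'}\cF\leq T_{\gamma'}(h^*\cG)=e\,T_\gamma(\cG)\leq q\,T_\gamma(\cG)\ .
$$
Finally $h_*\Lambda$ is bounded by some coherent sheaf $\cE_0$ by \cite[Proposition 5.9]{HT1}. Along $\gamma$ it is a permutation module, so its highest slope does not depend on $\Lambda$.
\end{proof}

\section{Conductor and proper direct image: vertical case}

\begin{recollection}[{\cite[Theorem 1.14]{Hu}}]\label{leal}
Let $(\mathcal X,\mathcal Z)$ be a proper semi-stable pair over the henselization of a smooth curve at a closed point. Let $\cL$ be a lisse sheaf on $\mathcal U=\mathcal X-\mathcal Z$. Assume that $\cL$ is tame along the horizontal components of $\mathcal Z$, and that its logarithmic conductors at the generic points of the special fibre are at most $t$. Then the slopes of the $H^i_c(\mathcal U_{\overline\eta},\cL)$ are at most $t$.
\end{recollection}

\begin{recollection}[{\cite[5.8, 5.9]{dJ}}]\label{plurinodal}
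A \emph{pluri-nodal fibration} is a tower
$$
g:X_d\xrightarrow{g_d}X_{d-1}\to\cdots\xrightarrow{g_1}X_0
$$
of proper flat nodal curves over an integral scheme $X_0$, with strict closed subsets $Z_l\subset X_l$ as follows. The map $g_l$ is smooth over $U_{l-1}:=X_{l-1}-Z_{l-1}$, and $Z_l$ is the union of $g_l^{-1}(Z_{l-1})$ and of disjoint sections of the smooth locus of $g_l$.

Let $Y\to X$ be a proper morphism of integral varieties with geometrically irreducible generic fibre, and let $Z\subsetneq Y$ be closed. Then there are a pluri-nodal fibration and compatible alterations $X_d\to Y$ and $X_0\to X$ such that $Z_d$ contains the preimage of $Z$.
\end{recollection}

\begin{lem}\label{nodal}
Let $g$ be a pluri-nodal fibration and let $\cG\in\bQ[\Coh(X_0)]$ be effective. Let $\cL$ be a lisse sheaf on $U_d$ whose extension by zero $j_!\cL$ is bounded by $g^*\cG$. Then $Rg_*j_!\cL$ is bounded by $\cG$.
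\end{lem}

\begin{proof}
By the Leray spectral sequence, it is enough to prove the following. If $\cL$ is lisse on $U_l$ and $j_!\cL$ is bounded by $\cG|_{X_l}$, then $R^ig_{l*}j_!\cL$ vanishes on $Z_{l-1}$, is lisse on $U_{l-1}$ and is bounded by $\cG|_{X_{l-1}}$.

The vanishing follows from proper base change. The closed fibres of $g_l$ over $U_{l-1}$ are smooth curves on which $\cG$ has no torsion, so $\cL$ is tame on them. By Deligne's theorem \cite[2.1.1, 2.1.2]{Lau}, the total Swan conductor on the fibres is a constructible function, and the direct images are lisse when it is constant. This gives the second claim.

Let $(C,x,\gamma)$ be an arc generically in $U_{l-1}$. Shrink $C$ so that $C-x$ maps to $U_{l-1}$. The minimal resolution $\mathcal X$ of $X_l\times_{X_{l-1}}C$ is a smooth surface with reduced nodal fibres. The sections and the fibre $\mathcal X_x$ make it a semi-stable pair. The extension by zero of $\cL$ from their complement is bounded by $\cG|_{\mathcal X}$. The torsion divisor of $\cG|_{\mathcal X}$ is the pull-back of $T(\cG|_C)$, since $\mathcal X\to C$ is flat. By \cite[Proposition 5.8(1)]{HT1}, the logarithmic conductor divisor is at most the torsion divisor. Hence $\cL$ is tame along the sections and has logarithmic conductors at most $T_\gamma(\cG|_{X_{l-1}})$ along $\mathcal X_x$. We conclude by Recollection \ref{leal}.
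\end{proof}

\begin{prop}\label{pullback_case}
Let $f:Y\to X$ be proper, let $\Sigma$ be a stratification of $Y$, let $\cG\in\bQ[\Coh(X)]$ be effective and let $i\geq0$. There is an effective $\cE'$ such that for every $\Lambda$, every $c\geq1$ and every $\Sigma$-constructible sheaf $\cF$ bounded by $cf^*\cG$, the sheaf $R^if_*\cF$ is bounded by $c\cE'$.
\end{prop}

\begin{proof}
Coherent sheaves extend from open subsets, so we may assume that $X$ is affine. We use induction on $i$ and, for fixed $i$, on $\dim Y$.

We may replace $Y$ by any scheme $Y'$ which is proper and surjective over it. Indeed, let $Y'_a$ be the $(a+1)$-fold fibre product of $Y'$ over $Y$, with its map $f_a$ to $X$. Cohomological descent gives a spectral sequence
$$
E_1^{a,b}=R^bf_{a*}(\cF|_{Y'_a})\Rightarrow R^{a+b}f_*\cF\ .
$$
The induction on $i$ applies to all the terms of total degree $i$ except $E_1^{0,i}$.

So we may assume that $Y$ is integral and normal. Replacing $X$ by $f(Y)$, we may assume that $X$ is integral and $f$ surjective. Apply Recollection \ref{plurinodal} to the Stein factorization of $f$. This reduces us, without changing $\dim Y$, to the case where $f=h\circ g$ with $g:Y=X_d\to X_0$ pluri-nodal and $h$ an alteration, and where all $\Sigma$-constructible sheaves are lisse on $U_d$. After enlarging $Z_0$, we have $U_0=h^{-1}(X^\circ)$ for a dense open subset $X^\circ$ over which $h$ is finite.

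The induction on the dimension applies to $\cF|_{Z_d}$. We are left with $\cF=j_!\cL$ for $\cL$ lisse on $U_d$. Then $R^if_*\cF$ vanishes outside $X^\circ$ and equals $h_*R^ig_*\cF$ on $X^\circ$. By Lemmas \ref{nodal} and \ref{gen_finite}, it is bounded by $qc\cG+\cE_0$, hence by $c(q\cG+\cE_0)$.
\end{proof}

\begin{thm}\label{vertical_thm}
Let $f:Y\to X$ be proper, let $\cE$ be vertical and let $\Sigma$ be a stratification of $Y$. There is an effective $\cE'$ such that $Rf_*$ sends $D^b_{\Sigma,tf}(Y,c\cE,\Lambda)$ to $D^b_{ctf}(X,c\cE',\Lambda)$ for every $\Lambda$ and every $c\geq1$. If all but finitely many closed fibres of $f$ are finite, $\cE'$ can be chosen independently of $\Sigma$.
\end{thm}

\begin{proof}
Take $B$ and $\cG$ as in Lemma \ref{vertical_pullback}. Replace a complex $\cK$ by the extension by zero of its restriction to $Y-f^{-1}(B)$. This changes $Rf_*\cK$ only on the finite set $B$. Now $\cK$ is bounded by $cf^*\cG$, and it is constructible for a fixed refinement of $\Sigma$. It is enough to bound the sheaves $R^if_*\cH^j\cK$ for $0\leq i\leq2\dim Y$, which is done by Proposition \ref{pullback_case}.

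Under the last assumption, every non-constant arc of $X$ is generically in the locus over which $f$ is finite. We can then use Lemma \ref{gen_finite} instead, and it involves no stratification.
\end{proof}

\section{A Jensen formula for Swan conductors}

In this section we fix a finite group $G$ and a finitely generated $\Lambda[G]$-module $M$, with Brauer character $\Br_M$. A \emph{$p$-element} of $G$ is an element whose order is a power of $p$.

\begin{construction}\label{artin}
Consider the class function which vanishes off the $p$-elements, and whose value at a $p$-element $\sigma$ is the average of the Galois conjugates of $\Br_M(\sigma)$. It is rational and depends only on the subgroup generated by $\sigma$. By Artin's theorem \cite[\S13.1]{Ser}, it is a combination of the permutation characters of the sets $G/H$, with coefficients $n_H\in\bQ$ which we fix.

Let $\tau:G\to\bQ$ be supported on the $p$-elements and put $I(M)=\sum_\sigma\tau(\sigma)\Br_M(\sigma)$. If $I(M)$ is rational, averaging over Galois conjugates gives
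\begin{equation}\label{linear}
I(M)=\sum_Hn_H\,I(\Lambda[G/H])\ .
\end{equation}
This applies to the dimension and to Swan conductors.
\end{construction}

\begin{construction}\label{theta}
Let $\Omega\supset k$ be an algebraically closed field and let $S\subset\Omega$ be a finite set containing $0$. Let $s$ be the coordinate of $\bA^1_\Omega$ and let $j:\bA^1_\Omega-S\to\bA^1_\Omega$ be the inclusion. Let $\pi:V\to\bA^1_\Omega-S$ be finite \'etale, and let $\overline V$ be the smooth compactification of $V$. At a point $P\in\overline V$ above $\zeta\in S$, with uniformizer $w$, write
$$
s-\zeta=\alpha_Pw^{e_P}+\cdots,\qquad\frac{ds}{s-\zeta}=(\beta_Pw^{d_P}+\cdots)\frac{dw}w
$$
with $\alpha_P,\beta_P\neq0$. The conductor-discriminant formula reads $\Sw_\zeta\pi_*\Lambda=\sum_{P|\zeta}d_P$. The element
$$
\theta(V):=\prod_{P|0}\alpha_P^{d_P}\beta_P^{-e_P}\in\Omega^\times
$$
does not depend on the uniformizers.

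Now let $V$ be a $G$-torsor. Let $\cL$ be the lisse sheaf attached to $M$ and put $\cN=j_*\cL$. Let $\art_\zeta=\dim M+\Sw_\zeta\cL-\dim\cN_\zeta$ be the Artin conductor at $\zeta$. We define
$$
\Theta(V):=\prod_H\theta(V/H)^{n_H}\cdot\prod_{\zeta\in S-\{0\}}\zeta^{\art_\zeta}\ \in\Omega^\times\otimes\bQ\ .
$$
By \eqref{linear}, replacing $s$ by $cs$ multiplies $\Theta(V)$ by $c^{\,\delta(V)}$, where
\begin{equation}\label{weight}
\delta(V):=\Sw_0\cL+\sum_{\zeta\neq0}\art_\zeta\ \leq\ \sum_{\zeta\in S}\art_\zeta\ .
\end{equation}
\end{construction}

\begin{notation}\label{discs}
Let $F\supset k$ be a complete discretely valued field with algebraically closed residue field. We take $\Omega=\overline F$, with valuation $v:\Omega^\times\to\bQ$ and valuation ring $\overline\cO$. We call $V$ \emph{integral} if $S\subset\overline\cO$ and $V$ extends to a finite \'etale cover of $\Spec\overline\cO[s,\prod_{\zeta\in S}(s-\zeta)^{-1}]$. No connectedness is implied.

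For $\lambda\in\bQ_{>0}$, choose $\varpi$ of valuation $\lambda$. Let $B_\lambda$ be the generic fibre of the henselization of $\Spec\overline\cO[s/\varpi]$ at the origin of its special fibre. It plays the role of the open disc $v(s)>\lambda$. It is a normal irreducible limit of affine curves, and $R\Gamma(B_\lambda,-)$ is a stalk of the nearby cycles. So a constructible sheaf on $\bA^1_\Omega$ has finite cohomology on $B_\lambda$, in degrees $0$ and $1$. Functions on $B_\lambda$ expand at $0$ into series $\sum c_ns^n$ with $v(c_n)+n\lambda$ bounded below.
\end{notation}

The integrands below are step functions of $\lambda$, so their values at rational $\lambda$ determine the integrals.

\begin{construction}\label{model}
By semi-stable reduction, $\overline V$ has a nodal model over $\overline\cO$ on which $s$ extends to a morphism to $\bP^1$, and on which the points of $\overline V-V$ specialize to distinct smooth points. We call the latter \emph{marked}. If $V$ is a $G$-torsor, we take the model equivariant. For a component $C$ of the special fibre, let $C^\circ\subset C$ be the complement of the nodes and of the marked points. Since $s$ is invertible on $V$, it is a constant times a unit along $C^\circ$. Let $\tau(C)$ be the valuation of this constant.
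\end{construction}

\begin{lem}\label{euler}
For every finite \'etale cover $\pi:V\to\bA^1_\Omega-S$, we have
$$
\chi(B_\lambda,j_!\pi_*\Lambda)=\sum_{\tau(C)>\lambda}\chi(C^\circ)\ .
$$
If $V$ is a $G$-torsor and $\pi_H$ is the projection of $V/H$, then
$$
\chi(B_\lambda,j_!\cL)=\sum_Hn_H\,\chi(B_\lambda,j_!\pi_{H*}\Lambda)\ .
$$
\end{lem}

\begin{proof}
Near a node or a marked point, $s$ is the product of a constant, a unit and a power of a local coordinate. Hence $s/\varpi$ becomes a morphism to $\bP^1$ after inserting, equivariantly, a projective line at some of these points. The new components have $C^\circ\simeq\bG_m$, so the sum does not change.

By proper base change, $R\Gamma(B_\lambda,j_!\pi_*\Lambda)$ is the cohomology of the nearby cycles of the extension by zero of $\Lambda_V$, taken on the locus $s/\varpi=0$ of the special fibre. This locus consists of the $C^\circ$ with $\tau(C)>\lambda$ and of some nodes and marked points. The nearby cycles are $\Lambda$ on $C^\circ$ and vanish at the marked points. At a node they have rank one in degrees $0$ and $1$. This proves the first formula.

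For the second we follow Deligne's argument \cite{Ill}. The complex $\Psi=R\Gamma(B_\lambda,j_!\pi_*\bZ_\ell)$ is perfect over $\bZ_\ell[G]$. So $\Tr(\sigma,\Psi)=0$ when $\ell$ divides the order of $\sigma$, and
$$
\chi(B_\lambda,j_!\cL)=\frac1{|G|}\sum_{\sigma\ \ell\text{-regular}}\Tr(\sigma,\Psi)\Br_M(\sigma)\ .
$$
By the description above, $\Tr(\sigma,\Psi)$ is the trace of $\sigma$ on $R\Gamma_c(\coprod_{\tau(C)>\lambda}C^\circ,\bQ_\ell)$, plus $0$ or $2$ for each fixed node of the locus, according as $\sigma$ preserves or swaps the branches. It is thus an integer independent of $\ell$ by \cite[Proposition 3.3]{DL}. Varying $\ell$, we see that it vanishes off the $p$-elements. Now apply \eqref{linear}.
\end{proof}

\begin{lem}\label{jensen_cover}
If $V$ is integral of degree $r$, then
$$
-\int_0^\infty\chi(B_\lambda,j_!\pi_*\Lambda)\,d\lambda=v(\theta(V))+\sum_{\zeta\neq0}(r+\Sw_\zeta\pi_*\Lambda)\,v(\zeta)\ .
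$$
\end{lem}

\begin{proof}
Descend all the data to a finite extension $F'$ of $F$, and resolve the nodes so that the model is regular. Both sides are homogeneous in $v$, so we may assume $v(F'^\times)=\bZ$. View the points $P\in\overline V-V$ as sections of the model. Let $\omega$ be the relative dualizing sheaf twisted by these sections. It has degree $-\chi(C^\circ)$ on $C$. The zero divisor of $s$ is
$$
s^*(0)=D+\sum_{P|0}e_PP,\qquad D=\sum_C\max(\tau(C),0)\,C\ .
$$
By Lemma \ref{euler}, the left hand side of the statement is the intersection number $\omega\cdot D$.

Let $R$ be the vertical part of the divisor of the rational section $ds/s$ of $\omega$. The horizontal part has multiplicity $d_P$ at $P|0$ and $e_P+d_P$ at $P|\zeta$ for $\zeta\neq0$. Its other components lie above $\infty$ and do not meet $D$. For $P|\zeta\neq0$, we have $D\cdot P=s^*(0)\cdot P=v(\zeta)$.

If $s$ is not constant on $C$, then it is \'etale at the generic point of $C$ because $V$ is integral. Such a component does not occur in $R$. Hence $R\cdot s^*(0)=0$, that is $R\cdot D=-\sum_{P|0}e_P\,(R\cdot P)$. Therefore
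$$
\omega\cdot D=\sum_{P|0}\big(d_P\,(D\cdot P)-e_P\,(R\cdot P)\big)+\sum_{\zeta\neq0}\sum_{P|\zeta}(e_P+d_P)\,v(\zeta)\ .
$$
For $P|0$, take for $w$ a local equation of the section $P$ on the model. Then $v(\alpha_P)=D\cdot P$ and $v(\beta_P)=R\cdot P$. So the first sum is $v(\theta(V))$.
\end{proof}

\begin{prop}\label{jensen}
Let $V$ be an integral $G$-torsor. Then $H^0(B_\lambda,\cN)$ injects into $\cN_0$, and
$$
0\leq\int_0^\infty\dim\big(\cN_0/H^0(B_\lambda,\cN)\big)\,d\lambda\leq v(\Theta(V))\ .
$$
\end{prop}

\begin{proof}
The injectivity holds because $B_\lambda$ is irreducible and $\cN=j_*\cL$. The exact sequence relating $j_!\cL$ and $\cN$ gives
$$
\dim\cN_0-\chi(B_\lambda,\cN)=-\chi(B_\lambda,j_!\cL)-\sum_{\zeta\neq0,\ v(\zeta)>\lambda}\dim\cN_\zeta\ .
$$
By Lemmas \ref{euler} and \ref{jensen_cover} and by \eqref{linear}, the integral of the right hand side is $v(\Theta(V))$. Finally $\chi(B_\lambda,\cN)\leq\dim H^0(B_\lambda,\cN)$, as there is no cohomology in degree $2$.
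\end{proof}

The next lemma turns radii of convergence into slopes. Let $K=k((t))$ with $v(t)=1$. Let $\cR_\lambda$ be the ring of series $\sum c_ny^n\in\overline K[[y]]$ with $v(c_n)+n\lambda$ bounded below. For a finite separable extension $K'/K$, the map $\phi(t)\mapsto\phi(t+y)$ extends uniquely to a ring morphism $\partial:K'\to K'[[y]]$ which is the identity modulo $y$.

\begin{lem}\label{taylor}
Let $\lambda\geq1$. Assume that $K'$ is generated over $K$ by elements whose images under $\partial$ lie in $\cR_\lambda$. Then $G_{K,\log}^{(\lambda-1)+}$ fixes $K'$.
\end{lem}

\begin{proof}
We may assume $K'\neq K$. Let $w$ be a uniformizer of $K'$, let $w'$ run over its other conjugates and put $\Delta=\sum_{w'}v(w'-w)$. The highest upper ramification break of $K'/K$ is $\Delta+\max_{w'}v(w'-w)-1$, by the classical formula for monogenic extensions (see \cite[\S6]{AS}). So we must show that $v(w'-w)\leq\lambda-\Delta$ for every $w'$.

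Since $\lambda\geq1$, we have $\partial(K)\subset\cR_\lambda$, hence $\partial(K')\subset\cR_\lambda$. Write $\partial w=w+\eta(y)$. Write $t=P(w)$ with $P\in k[[X]]$ and put $Q(X)=P(w+X)-t$. By uniqueness of $\partial$, the series $\eta$ is the compositional inverse of $Q$. By Weierstrass preparation, $Q$ is a unit of $\cO_{K'}[[X]]$ times $X\prod_{w'}(X-(w'-w))$. Thus $v(\eta'(0))=-\Delta$.

Suppose that $v(w'-w)>\lambda-\Delta$. By the Newton polygon, $\eta(y_0)=w'-w$ for some $y_0$ with $v(y_0)>\lambda$. Applying $\partial$ to the Eisenstein equation of $w$ shows that $\eta$ maps the disc $v(y)>\lambda$ into the open unit disc. So we may evaluate the identity $Q\circ\eta=y$ at $y_0$. We get $y_0=Q(w'-w)=0$, whence $w'=w$, a contradiction.
\end{proof}

\section{Bounding Swan conductors with Betti numbers}

\begin{definition}\label{degW}
Let $\phi$ be a non-negative function on the arcs of $\bP^N$, and let $W\subset\bP^N$ be an integral closed subscheme. Consider the integers $q\geq1$ and the forms $g$, not identically zero on $W$, such that
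$$
q\,\phi(\gamma)\leq\ord_\gamma g\quad\text{for every arc $\gamma$ of $W$}\ .
$$
We let $\deg_W\phi$ be the infimum of $\deg g/q$. We write $\Sw\cF$ for the function $\gamma\mapsto\Sw_\gamma\cF$.
\end{definition}

\begin{lem}\label{degW_properties}
\begin{enumerate}
\item We have $\deg_W(\phi_1+\phi_2)\leq\deg_W\phi_1+\deg_W\phi_2$.
\item The infimum does not change if we let $g$ be a non-zero homogeneous element of the normalization of the homogeneous coordinate ring of $W$, and test only the arcs generically in some dense normal open subset $W^\circ$.
\item Let $X\subset\bP^N$ be closed of dimension $d$. Assume that $\phi$ vanishes on constant arcs and that $\deg_W\phi<\beta$ for every integral closed $W\subset X$. Then there are hypersurfaces $H_1,\dots,H_d$ and $a_i\in\bQ_{\geq0}$ with $a_i\deg H_i\leq\beta$, such that $\phi(\gamma)\leq T_\gamma(\sum a_i\cO_{X\cap H_i})$ for every arc $\gamma$ of $X$.
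\end{enumerate}
\end{lem}

\begin{proof}
For (1), use the pair $(q_1q_2,\,g_1^{q_2}g_2^{q_1})$. For (2), choose a non-zero homogeneous element $e$ of the conductor of the normalization which vanishes on $W-W^\circ$. The pairs $(nq,eg^n)$ are as in Definition \ref{degW}, and we let $n\to\infty$.

For (3), let $Z\subset X$ be closed, with irreducible components $W_l$. Choose a pair $(q,g_l)$ for each $W_l$, with the same $q$ and with $\deg g_l<q\beta$. After multiplying by powers of a general linear form, the $g_l$ have the same degree. Choose forms $e_l$ of one positive degree such that $e_l$ vanishes identically on all the components except $W_l$. For large $n$, the form $g=\sum e_lg_l^n$ has degree $<nq\beta$. It vanishes identically on no $W_l$, and $nq\,\phi(\gamma)\leq\ord_\gamma g$ for all arcs of $Z$.

Apply this to $Z=X$ to get $H_1=\{g=0\}$ and $a_1=1/nq$. Then apply it to $Z=X\cap H_1$, and so on. The set $X\cap H_1\cap\dots\cap H_d$ is finite. For a non-constant arc $\gamma$, let $H_i$ be the first hypersurface not containing it. Then $\phi(\gamma)\leq a_iT_\gamma(\cO_{X\cap H_i})$.
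\end{proof}

\begin{notation}
Let $\cQ$ be a perverse sheaf on $\bP^m$, with $m\geq1$. On a dense open subset $U$, it is $\cL[m]$ with $\cL$ lisse. For a general line $\Gamma$, the complex $\cQ|_\Gamma[1-m]$ is perverse, and we put
$$
\art(\cQ):=\chi(\Gamma,\cQ[1-m])+2\rk\cL\ .
$$
This number is additive in $\cQ$ and vanishes on constant perverse sheaves.
\end{notation}

\begin{lem}\label{line}
Let $\Gamma_0$ be a line meeting $U$, defined over an algebraically closed extension of $k$. The sum of the Artin conductors of $\cL|_{\Gamma_0\cap U}$ is at most $\art(\cQ)$.
\end{lem}

\begin{proof}
Write $\Gamma_0$ as the specialization of a general line over a trait. The nearby cycles of $\cQ[1-m]$ form a perverse sheaf $\cQ_0$ on $\Gamma_0$ which extends $\cL[1]$, and $\chi(\Gamma_0,\cQ_0)=\art(\cQ)-2\rk\cL$. In the Grothendieck group, $\cQ_0$ is the sum of the middle extension of $\cL[1]$ and of a punctual perverse sheaf. We conclude by the Grothendieck--Ogg--Shafarevich formula.
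\end{proof}

\begin{prop}\label{key}
For every perverse sheaf $\cQ$ on $\bP^m$ and every integral closed $W\subset\bP^m$, we have
$$
\deg_W\Sw\cH^{-m}\cQ\leq\art(\cQ)\ .
$$
\end{prop}

\begin{proof}
We may assume that $U=\{h\neq0\}$ for a form $h$ of positive degree. The sheaf $\cH^{-m}\cQ$ has no sections supported in a strict closed subset. So it embeds in the direct image $\cM$ of $\cL$ along $U\hookrightarrow\bP^m$, and it is enough to treat $\cM$. Choose a $G$-torsor over $U$ and a module $M$ giving rise to $\cL$.

Let $\widehat U\subset\bA^{m+1}$ be the locus $h\neq0$. Let $\widetilde W$ be the normalization of the affine cone over $W$, and put $\Xi=\widetilde W\times\widehat U$. For a geometric point $\xi=(z,\mathbf a)$ of $\Xi$, the polynomial $h(z+s\mathbf a)$ in $s$ has leading coefficient $h(\mathbf a)\neq0$. Let $S_\xi$ consist of its roots and of $0$. Pulling back along $s\mapsto z+s\mathbf a$ gives a $G$-torsor $V_\xi$ over $\bA^1-S_\xi$.
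\smallskip

\emph{Step 1. There are $q\geq1$, a dense open subset $\Xi^\circ\subset\Xi$ and an invertible function $g$ on $\Xi^\circ$ such that $\Theta(V_\xi)^q=g(\xi)$, up to roots of unity, for every geometric point $\xi$ of $\Xi^\circ$.}

At the geometric generic point, $\Theta(V_\xi)$ is invariant under the automorphisms of $\overline{k(\Xi)}$ over $k(\Xi)$. Taking a norm shows that it lies in $k(\Xi)^\times\otimes\bQ$. This defines $q$ and $g$.

Now spread out the curves $\overline{V_\xi/H}$ to smooth proper curves over an integral scheme which is quasi-finite and dominant over $\Xi$. After shrinking this scheme, the points $\zeta$ are disjoint sections, so are the points $P$, and all the $\alpha_P,\beta_P$ are units. Then the $e_P$, the $d_P$ and the stabilizers of the points $P$ are constant. By \eqref{linear}, so are the $\art_\zeta$. Thus the formula defining $\Theta$ commutes with specialization, which proves the claim.
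\smallskip

\emph{Step 2. The function $g$ is regular on $\Xi$, and homogeneous in $z$ of degree at most $q\art(\cQ)$.}

Let $v$ be the valuation at a point of codimension one of the normal scheme $\Xi$. Embed $(k(\Xi),v)$ in a field $F$ as in Notation \ref{discs}. At the resulting point $\xi$, the coordinates of $z$ and $\mathbf a$ are integral and $h(\mathbf a)$ is a unit. So $V_\xi$ is integral, and Proposition \ref{jensen} gives $v(g)\geq0$. Hence $g$ is regular.

Replacing $z$ by $cz$ amounts to replacing $s$ by $cs$, because the torsor comes from $\bP^m$. Let $\delta=\delta(V_\xi)$ for generic $\xi$. The function $g(cz,\mathbf a)/c^{q\delta}g(z,\mathbf a)$ on $\bG_m\times\Xi$ is then a root of unity, hence is $1$. By \eqref{weight} and Lemma \ref{line}, we have $\delta\leq\art(\cQ)$.

Consequently, for some $n$ we can write
$$
h(\mathbf a)^n\,g=\sum_Ig_I(z)\,\mathbf a^I
$$
with $g_I\in\cO(\widetilde W)$ homogeneous of degree $q\delta$. Fix $I_0$ with $g_{I_0}\neq0$. By Lemma \ref{degW_properties}(2), the next step completes the proof.
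\smallskip

\emph{Step 3. If $\gamma$ is generically in a small enough dense open subset of $W$, then $q\Sw_\gamma\cM\leq\ord_\gamma g_{I_0}$.}

We take this open subset normal and contained in the image of $\Xi^\circ$. Let $K=k((t))$ be the local field of $\gamma$. Lift $\gamma$ to a point $z\in\widetilde W(k[[t]])$ with non-zero reduction in $\bA^{m+1}$. After scaling $z$ by a general constant, its generic point lies in the image of $\Xi^\circ$.

Let $\mathbf a$ be a vector of indeterminates and put $F=\overline{k(\mathbf a)}((t))$. The valuation of $\overline F$ induces the Gauss valuation on the polynomial ring $\overline K[\mathbf a]$. The point $\xi=(z,\mathbf a)$ lies in $\Xi^\circ(\overline F)$, the torsor $V_\xi$ is integral, and
\begin{equation}\label{gauss}
q\,v(\Theta(V_\xi))=\min_Iv(g_I(z))\leq\ord_\gamma g_{I_0}\ .
\end{equation}
Let $\cN$ be the sheaf attached to $V_\xi$ in Construction \ref{theta}.

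Let $E$ be the normalization of $\bA^{m+1}$ in the finite \'etale $\widehat U$-scheme representing $\cL$. An element $\mu$ of the $G_K$-module $\cM_{\overline z}$ is a section of $E$ over the strict henselization of $\bA^{m+1}$ at $\overline z$. Since $E$ is normal, it is \'etale over $\bA^{m+1}$ at $e=\mu(\overline z)$. So $e$ determines $\mu$, and the stabilizer of $\mu$ corresponds to the finite separable extension $K'=K(e)$. In particular, restriction to the line $z+s\mathbf a$ embeds $\cM_{\overline z}$ in $\cN_0$.

Suppose that $\mu\in H^0(B_\lambda,\cN)$ for some $\lambda\geq1$. As $B_\lambda$ is normal, $\mu$ defines a morphism $B_\lambda\to E$. Let $\phi\in\cO(E)$, and let $\Phi=\sum\Phi_n$ be the expansion of $\phi\circ\mu$ at $z$, where $\Phi_n\in K'[u_0,\dots,u_m]$ is homogeneous of degree $n$. Then $\sum\Phi_n(\mathbf a)s^n$ is the expansion of a function on $B_\lambda$. So the coefficients of $\Phi_n$ have valuation at least $-n\lambda-O(1)$. Since $E$ is \'etale at $e$, we have
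$$
\partial(\phi(e))=\Phi\big(z(t+y)-z(t)\big)\ .
$$
The coordinates of $z(t+y)-z(t)$ lie in $y\,\cO_K[[y]]$, so this series lies in $\cR_\lambda$. The $\phi(e)$ generate $K'$. By Lemma \ref{taylor}, $\mu$ is fixed by $G_{K,\log}^{(\lambda-1)+}$. Therefore
$$
\Sw_\gamma\cM=\int_1^\infty\dim\Big(\cM_{\overline z}\big/\cM_{\overline z}^{G_{K,\log}^{(\lambda-1)+}}\Big)\,d\lambda\leq\int_1^\infty\dim\big(\cN_0/H^0(B_\lambda,\cN)\big)\,d\lambda\ .
$$
We conclude by Proposition \ref{jensen} and \eqref{gauss}.
\end{proof}

We reach the other cohomology sheaves by linear projections.

\begin{recollection}\label{transversal}
The singular support $SS(\cP)\subset T^*\bP^N$ of a constructible complex has dimension at most $N$ and commutes with field extensions \cite{Bei}. If $\iota:Z\to\bP^N$ is an $SS(\cP)$-transversal morphism from a smooth scheme of dimension $N-e$, then $\iota^*\cP(-e)[-2e]\simeq\iota^!\cP$ by \cite[Proposition 8.13]{Sai}.

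A general linear subspace $A$ is $SS(\cP)$-transversal. Indeed, the projectivizations of $SS(\cP)$ and of the conormal bundle of $A$ have dimension at most $N-1$ in a homogeneous space of dimension $2N-1$. The blow-up of $A$ and its exceptional divisor are then transversal as well. So is, near $A$, any linear subspace containing $A$.
\end{recollection}

In the next two lemmas, $1\leq i\leq N$ and $\pi:\bP^N-A\to\bP^i$ is the projection from a general linear subspace $A$ of codimension $i+1$, empty if $i=N$. As $\pi$ is affine, $R\pi_!$ is left t-exact and $R\pi_*$ is right t-exact for the perverse t-structures \cite[4.1]{BBD}.

\begin{lem}\label{projection}
Let $\cP$ be a perverse sheaf on $\bP^N$ and let $W\subset\bP^N$ be integral and closed. For general $A$, we have
$$
\deg_W\Sw\cH^{-i}\cP\leq\art(\pH^0R\pi_!\cP)\ .
$$
\end{lem}

\begin{proof}
For a geometric point $z\notin A$, let $\Pi_z$ be the span of $z$ and $A$. It has codimension $i$. The support of $\cH^{-j}\cP$ has dimension at most $j$. So for fixed $z$ and general $A$, this support meets $\Pi_z-\{z\}$ in dimension at most $j-i$, for every $j$. This condition on $(z,A)$ is constructible. Hence, for general $A$, it holds for all $z$ in a dense open subset $W^\circ$ of $W-A$.

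Let $\gamma$ be an arc generically in $W^\circ$, with local field $K$ and generic point $z\in W^\circ(K)$. We take cohomology over $\overline K$. Let $\cP'$ be the extension by zero to $\Pi_z$ of $\cP|_{\Pi_z-\{z\}}$. Then $\cP'\in\pD^{\leq-i}$. Since $\Pi_z-A$ is affine, Artin vanishing gives $H^{1-i}(\Pi_z-A,\cP')=0$. Thus $H^{1-i}(\Pi_z,\cP')$ is a quotient of
$$
H^{1-i}_A(\Pi_z,\cP)\simeq H^{-1-i}(A,\cP)(-1)\ ,
$$
where the isomorphism comes from Recollection \ref{transversal}. The group $G_K$ acts trivially on $H^*(A,\cP)$, because $A$ and $\cP$ are defined over $k$. So it acts trivially on the last terms of the exact sequences
$$
H^{-i}(\Pi_z,\cP)\to(\cH^{-i}\cP)_{\overline z}\to H^{1-i}(\Pi_z,\cP')\ ,
$$
$$
H^{-i}_c(\Pi_z-A,\cP)\to H^{-i}(\Pi_z,\cP)\to H^{-i}(A,\cP)\ .
$$
It follows that $\Sw_\gamma\cH^{-i}\cP\leq\Sw_{\pi\gamma}R^{-i}\pi_!\cP$, where $\pi\gamma$ is the arc of $\bP^i$ extending $\pi\circ\gamma$.

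By left t-exactness, $R^{-i}\pi_!\cP=\cH^{-i}(\pH^0R\pi_!\cP)$. We apply Proposition \ref{key} to the closure of $\pi(W^\circ)$. The lemma follows, since every form $g$ on $\bP^i$ satisfies $\ord_{\pi\gamma}g\leq\ord_\gamma(g\circ\pi)$.
\end{proof}

\begin{lem}\label{art_betti}
Let $\cK\in D^b_c(\bP^N,\Lambda)$. Let $b_l=h^*(\Pi,\cK)$ for a general linear subspace $\Pi$ of codimension $l$, with $b_{N+1}=0$. For general $A$, we have
$$
\sum_j\art(\pH^0R\pi_!\,\pH^j\cK)\leq b_{i-1}+2b_i+3b_{i+1}\ .
$$
\end{lem}

\begin{proof}
Let $\cP=\pH^j\cK$. The blow-up of $A$ compactifies $\pi$, with boundary $A\times\bP^i$. By Recollection \ref{transversal}, the $*$-restriction and the $!$-restriction to the boundary of the pull-back of $\cP$ both come from $A$. So the cone of $R\pi_!\cP\to R\pi_*\cP$ has constant cohomology sheaves. Hence $\pH^lR\pi_!\cP$ is constant for $l\neq0$. The spectral sequence of the perverse filtration now gives
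$$
\art(\pH^0R\pi_!\,\pH^j\cK)=\art(\pH^jR\pi_!\cK)\ .
$$

Choose a general line $\Gamma\subset\bP^i$ and general points $y,y'\in\Gamma$. For a complex $\cQ$ on $\bP^i$, let $\Phi(\cQ)$ be the fibre of $R\Gamma(\Gamma-y',\cQ)\to\cQ_y$, shifted by $1-i$. Let $\cQ$ be one of the $\pH^jR\pi_!\cK$. The perverse sheaf $\cQ|_\Gamma[1-i]$ has cohomology on $\Gamma-y'$ in degrees $-1$ and $0$, and its $H^{-1}$ injects into the stalk at $y$. So $\Phi(\cQ)$ is concentrated in degree $0$, and its dimension is $\art(\cQ)$. Therefore
$$
\sum_j\art(\pH^jR\pi_!\cK)=h^*(\Phi(R\pi_!\cK))\leq h^*(\Gamma,R\pi_!\cK)+2\,h^*((R\pi_!\cK)_y)\ .
$$
The closures of $\pi^{-1}(\Gamma)$ and $\pi^{-1}(y)$ are general linear subspaces of codimensions $i-1$ and $i$, with boundary $A$. So the right hand side is at most $(b_{i-1}+b_{i+1})+2(b_i+b_{i+1})$.
\end{proof}

\begin{thm}\label{betti_thm}
Let $X\subset\bP^N$ be closed of dimension $d$ and let $\cK\in D^b_c(X,\Lambda)$. There are hypersurfaces $H_1,\dots,H_d$ and $a_i\in\bQ_{\geq0}$ with $a_i\deg H_i\leq7\,b(\cK)$, such that for every arc $\gamma$ of $X$,
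$$
\sum_j\Sw_\gamma\cH^j\cK\leq T_\gamma\Big(\sum_{i=1}^da_i\,\cO_{X\cap H_i}\Big)\ .
$$
\end{thm}

\begin{proof}
View $\cK$ on $\bP^N$. We may assume $\cK\neq0$. Then $b(\cK)>0$, as one sees by cutting its support down to a finite non-empty set. The perverse filtration gives
$$
\sum_j\Sw\cH^j\cK\leq\sum_j\sum_{i=1}^N\Sw\cH^{-i}(\pH^j\cK)\ .
$$
There is no term with $i=0$, because $\cH^0$ of a perverse sheaf has finite support. By Lemmas \ref{degW_properties}(1), \ref{projection} and \ref{art_betti}, for every $W$ we have
$$
\deg_W\sum_j\Sw\cH^j\cK\leq\sum_{i=1}^N(b_{i-1}+2b_i+3b_{i+1})\leq6\,b(\cK)\ .
$$
Now apply Lemma \ref{degW_properties}(3).
\end{proof}

\section{Conductor and proper direct image: general case}

\begin{recollection}[{\cite[Theorem 1.6, Corollary 7.30]{HT2}}]\label{betti_estimates}
Let $\mathcal Y\to S$ be a proper morphism of schemes of finite type over $k$, with fibres of dimension at most $n$. Let $\Sigma$ be a stratification of $\mathcal Y$. There are a linear form $\mu$ on $\bQ[\Coh(\mathcal Y)]$ and a polynomial $P$ of degree $n$ such that
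$$
h^*(\mathcal Y_s,\cF)\leq P(\mu(\cE))\cdot\rk\cF
$$
for every $s\in S(k)$, every finite field $\Lambda$ of characteristic $\neq p$, every effective $\cE$ and every $\Sigma_s$-constructible sheaf $\cF$ on $\mathcal Y_s$ bounded by $\cE_s$.
\end{recollection}

\begin{thm}\label{general_thm}
Let $X\subset\bP^N$ be closed and let $f:Y\to X$ be proper, with $\dim Y=n$. Let $\Sigma$ be a stratification of $Y$ and let $\cE\in\bQ[\Coh(Y)]$ be effective. There is a constant $\kappa$ such that for every $\Lambda$, every $c\geq1$ and every $\cK\in D^b_{\Sigma,tf}(Y,c\cE,\Lambda)$, the complex $Rf_*\cK$ is bounded by an effective $\cE'$ with $\deg\cE'\leq\kappa\,c^n\rk\cK$.
\end{thm}

\begin{proof}
For each $l$, the schemes $f^{-1}(X\cap\Pi)$, with $\Pi$ linear of codimension $l$, form a proper family over a Grassmannian. Pull back $\Sigma$ and $c\cE$ to this family, and apply Recollection \ref{betti_estimates} to the restrictions of the $\cH^j\cK$. By proper base change, we get $b(Rf_*\cK)\leq\kappa_0\,c^n\rk\cK$ with $\kappa_0$ independent of $\Lambda$, $c$ and $\cK$. Since $\lc_\gamma\leq\Sw_\gamma$, Theorem \ref{betti_thm} gives the result with $\kappa=7\kappa_0\dim X$.
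\end{proof}

\begin{rem}
The proof uses $Rf_*$ only through the estimate for $b$. Duality and the functors $g^*,g^!,Rg_*,Rg_!$ attached to a morphism $g$ of quasi-projective schemes multiply the complexity by a bounded factor \cite[Theorem 6.8, Remark 1.6]{Saw2}. So for $Y$ projective and a fixed field $\Lambda$, Theorem \ref{general_thm} holds for every composite of such functors from $Y$ to $X$.
\end{rem}

\section{Optimality}

In this section $\Lambda$ contains the $p$-th roots of unity, and $\cL_\psi(\phi)$ is the Artin--Schreier sheaf of a function $\phi$. Its slope along an arc is at most the pole order of $\phi$. Recall that a tame base change multiplies the slopes by its ramification index.

\begin{example}\label{sharp}
Let $n\geq2$. Choose $\epsilon\in\{1,2\}$ with $p\nmid\epsilon+n-1$, and positive integers $r,c\equiv1\bmod 2p$. On the torus with coordinates $x_0,\dots,x_{n-1}$, put $t=x_{n-1}$ and
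$$
y_0=x_0^{rc},\qquad y_1=y_0\,x_0^\epsilon\,x_1^c,\qquad y_l=y_0\,x_l^c/x_{l-1}\quad(2\leq l\leq n-1)\ .
$$
Let $\rho(x)=(x_0^r,x_1,\dots,x_{n-1})$. Let $\cF$ be the extension by zero of $\rho_*\cL_\psi(\sum y_l)$ to $Y=(\bP^1)^n$. It is lisse of rank $r$ off the toric boundary $D$. In the coordinates of $Y$, the $y_l$ are monomials with exponents in $\frac1r\bZ$ of absolute value at most $c+2$. So $\cF$ is bounded by $c\cE$, where $\cE=3\cO_D$.

Let $f:Y\to\bP^1$ be the last projection. We claim that \emph{$R^{n-1}f_*\cF$ has the slope $rc^n/\epsilon$ at $t=0$}. Every bound for $Rf_*\cF$ then has degree at least $\frac12c^n\rk\cF$, which proves the last assertion of Theorem \ref{thm_2}.

Put $w_l=rc^l$ for $l\geq1$ and $w_0=-\epsilon-\sum_{l\geq1}w_l$. These integers are prime to $p$ and their greatest common divisor is $1$. The character $\nu(y)=\prod y_l^{w_l}$ satisfies $\nu(y)=t^{rc^n}$. The isogeny $x\mapsto y$ has degree $rc^n$, so it is the base change of $t\mapsto t^{rc^n}$ along $\nu$. It is thus enough to show that $R^{n-1}\nu_!\cL_\psi(\sum y_l)$ has the slope $1/\epsilon$ at $0$. By reduction modulo $\ell$, it suffices to check this with $\overline\bQ_\ell$-coefficients.

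The complex $R\nu_!\cL_\psi(\sum y_l)[n]$ is the convolution of the $[w_l]_*\cL_\psi[1]$. For $w>0$ prime to $p$, the sheaf $[w]_*\cL_\psi$ is a translate of a Kloosterman sheaf of rank $w$ \cite[5.6.2]{Ka1}. So our convolution is a hypergeometric complex of type $(|w_0|-\epsilon,|w_0|)$. By \cite[8.4.2, 8.4.7]{Ka2}, it has $\epsilon$ slopes equal to $1/\epsilon$ at $0$. This proves the claim.
\end{example}

\begin{prop}\label{necessity}
Let $f:Y\to X$ be proper and let $\cE\in\bQ[\Coh(Y)]$ be effective.
\begin{enumerate}
\item If infinitely many closed fibres of $f$ are infinite, no $\cE'$ bounds $Rf_*\cF$ for all constructible sheaves $\cF$ bounded by $\cE$.
\item If $X$ is affine and $\cE$ is not vertical, there is a stratification $\Sigma$ such that no $\cE'$ bounds $Rf_*\cF$ for all $\Sigma$-constructible sheaves $\cF$ bounded by $\cE$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases we shall choose an integral closed surface $S\subset Y$ whose image is a curve $B$, with generic point $\eta$, and a rational function $u$ on $S$ which is transcendental over $k(B)$. There are then arbitrarily small dense open subsets $U\subset S$ and $V\subset B\times\bG_m$ such that $\rho=(f,u):U\to V$ is finite surjective and $\rho_*\Lambda$ is lisse. The torsion divisor of any $\cE'$ on the smooth locus of $B$ has finite support. So it suffices to find, for infinitely many smooth points $x\in B$, a sheaf $\cF$ in the given class such that $(Rf_*\cF)|_B$ is wild at $x$.

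(1) The locus of infinite fibres contains a curve $B$. Let $S$ be the closure of a curve in $Y_\eta$, and choose any $u$. Given $x$, choose $b\in k(B)$ with a simple pole at $x$. The irreducible curve $\Gamma=\{u^p-u=b\}$ meets $V$ for all but finitely many $x$. Let $\cF$ be the extension by zero of the constant sheaf on $\rho^{-1}(\Gamma\cap V)$. It is bounded by $0$. The stalk of $f_*\cF$ at $\overline\eta$ contains the permutation module of $\Gamma\to B$, which is wild at $x$.

(2) Let $\cE_1$ be a non-vertical sheaf occurring in $\cE$, with coefficient $e>0$. One of the closed sets $Z=\{y:\dim\cE_1\otimes k(y)>l\}$ fails to be open in infinitely many closed fibres. This is a constructible condition on the base \cite[9.5.4]{EGA}, so it holds over the generic point $\eta$ of a curve $B\subset X$. Choose an integral curve in $Y_\eta$ which meets $Z$ without lying in it, and let $S$ be its closure.

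Let $S'\to S$ be a resolution of singularities, and let $D\subset S'$ be a prime divisor above $Z$ which dominates $B$. By \eqref{fitting}, the arcs of $S'$ which are generically outside the rank jumping locus of $\cE_1|_S$ satisfy $T_\gamma(\cE)\geq e\ord_\gamma D$. Since $B$ is affine, Riemann--Roch on $S'_\eta$ provides $m$ and $u\in H^0(S',\cO(mD))$ with a pole along $D$. We take $U$ outside the jumping locus, and such that $S'\to S$ is an isomorphism over $U$. Put $\Sigma=\{U,S-U,Y-S\}$.

By Example \ref{sharp} with $n=2$ and $r=c=1$, there is $a\in\{2,3\}$ such that the sheaf $\cG$ on the $t$-line with stalks $H^1_c(\bG_m,\cL_\psi(w+tw^a))$ is wild at $0$. Fix $q$ prime to $p$ with $am/q\leq e$. Given $x$, choose $b\in\cO(B)$ with a simple zero at $x$. Let $\cL_b$ be the direct image of $\cL_\psi(w+bw^a)$ under the covering $w\mapsto u=w^q$ of $B\times\bG_m$. Let $\cF$ be the extension by zero of $\rho^*\cL_b$ to $Y$.

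An arc $\gamma$ generically in $U$ lifts to $S'$, and
$$
\lc_\gamma\cF\leq\frac aq\max(0,-\ord_\gamma u)\leq\frac{am}q\ord_\gamma D\leq T_\gamma(\cE)\ .
$$
So $\cF$ is $\Sigma$-constructible and bounded by $\cE$. A lisse sheaf on the affine curve $V_{\overline\eta}$ has no $H^0_c$. Hence
$$
(R^1f_*\cF)_{\overline\eta}=H^1_c(V_{\overline\eta},\rho_*\Lambda\otimes\cL_b)\ \supset\ H^1_c(V_{\overline\eta},\cL_b)\ .
$$
The last group surjects onto $H^1_c(\bG_{m,\overline\eta},\cL_b)=(b^*\cG)_{\overline\eta}$, which is wild at $x$.
\end{proof}

\end{document}
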